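\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\r{\mathbb R}
\def\e{\mathbb E}
\def\p{\mathbb P}
\def\T{{\mathcal T}}
\def\dd{{\rm d}}

\title{A short proof of the boundedness of discounted tree sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a branching random walk $V$ whose log-Laplace transform has a positive zero. A\"id\'ekon, Hu and Shi proved that the sums of $e^{-V}$ along the rays of the tree are uniformly bounded. They proved the same for the sums of $(1+|V|)^{-b}$, with $b>3$ in the boundary case and $b>2$ when the associated random walk has a drift. We give a simpler proof under the same assumptions. A nonnegative supermartingale bounds a sum along any ancestral line by a multiple of the final position, and the theorem follows by comparing a series with an integral. We also recover their criterion for sums with random marks.
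\end{abstract}

\maketitle

\section{Introduction}

Let $(V(u),\,u\in\T)$ be a branching random walk on $\r$, indexed by its genealogical tree $\T$. The root $\varnothing$ sits at $0$. Each particle places its children, relative to its own position, according to an independent copy of a point process $\aleph$. We write $|u|$ for the generation of $u$, and $u_0=\varnothing,u_1,\ldots,u_{|u|}=u$ for its ancestral line.

Let $\mu$ be the mean measure of $\aleph$. Suppose that $\mu(\r)>1$, and write $\p^*$ for $\p$ conditioned on survival. A ray $\xi=(\xi_0,\xi_1,\ldots)$ is a line of descent from the root which is infinite or ends at a leaf, and $\partial\T$ is the set of rays. Motivated by self-similar Markov trees \cite{BCR}, Curien asked about the finiteness of
$$
M:=\sup_{\xi\in\partial\T}\sum_n e^{-V(\xi_n)}.
$$

Put $\varphi(s):=\log\int_\r e^{-sx}\mu(\dd x)$. A\"id\'ekon, Hu and Shi \cite{AHS} answered the question under either of the following assumptions.

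\medskip

{\bf (H1)} The function $\varphi$ has a smallest positive zero $t^*$, and $\int_\r xe^{-t^*x}\mu(\dd x)$ exists in $[-\infty,\infty]$ and differs from $0$.

\medskip

{\bf (H2)} We have $\varphi\ge0$ on $(0,\infty)$ and, for some $t^*>0$,
$$
\varphi(t^*)=0,\qquad \int_\r xe^{-t^*x}\mu(\dd x)=0,\qquad \sigma^2:=\int_\r x^2e^{-t^*x}\mu(\dd x)\in(0,\infty).
$$

\noindent Our purpose is to give a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 1.1]{AHS}}]\label{t:main}
Assume {\bf (H1)} and $b>2$, or {\bf (H2)} and $b>3$. Then, $\p$-a.s.\ and hence $\p^*$-a.s.,
$$
M<\infty\qquad\text{and}\qquad \Xi_b:=\sup_{\xi\in\partial\T}\sum_n(1+|V(\xi_n)|)^{-b}<\infty .
$$
\end{theorem}

Neither threshold can be lowered in general. This follows from \cite[Theorem 1.2]{AHS} for (H1), and from the work of Jaffuel \cite{J12} for (H2).

\medskip

Open Problem 31 of Aldous and Bandyopadhyay \cite{AB05} concerns a version of $M$ with marks. Let the particles carry i.i.d.\ copies $(\eta_u,\aleph_u)$ of a pair $(\eta,\aleph)$, where $\eta\in(0,\infty)$ may depend on $\aleph$, and set
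$$
X:=\sup_{\xi\in\partial\T}\sum_n e^{-V(\xi_n)}\eta_{\xi_n}.
$$
The next result is not needed for Theorem \ref{t:main}. We include it because it too has a short proof.

\begin{theorem}[{\cite[Theorem 1.3]{AHS}}]\label{t:marks}
Assume {\bf (H1)} or {\bf (H2)}, and that $-\log\p(\eta>x)/\log x$ tends to some $\zeta\in(0,\infty]$ as $x\to\infty$.

{\rm (i)} If $\zeta<t^*$ and $\varphi>0$ on $(0,t^*)$, then $X=\infty$ $\p^*$-a.s.

{\rm (ii)} If $\zeta>t^*$, then $X<\infty$ a.s.
\end{theorem}

The positivity of $\varphi$ in (i) is automatic under (H2), or when $\mu(\r)<\infty$. It is also used in \cite[proof of Lemma 4.1]{AHS}.

Curien, Hu and Qian \cite{CHQ} applied part (ii) to construct critical self-similar Markov trees. The case $\zeta=t^*$ has been studied by Zhang \cite{Z26}, who uses generic chaining when the displacements are constant, and by Skiredj and Berrada \cite{SB26}, who use potentials of killed walks. The criterion of \cite{SB26} gives $M<\infty$ without any assumption on the drift. For the finiteness of $\Xi_b$, that paper refers to \cite{AHS}.

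\medskip

The proof of Theorem \ref{t:main} in \cite{AHS} bounds the local times of the rays one level at a time. It combines optional lines, the many-to-one formula, the strong Markov property, a gambler's ruin estimate and the Borel--Cantelli lemma, and it uses the fact that $\inf_{|u|=n}V(u)\to\infty$. We need none of these. We treat all levels at once through the following inequality, which says that a particle whose ancestors have stayed low for a long time must itself be high.

\begin{theorem}\label{t:key}
Let $d>1$ under {\bf (H1)}, and $d=2$ under {\bf (H2)}. Almost surely, there are a random integer $K\ge1$ and a random $C\in(0,\infty)$ such that $Y:=K+V$ satisfies
\begin{equation}\label{key}
Y(u)\ge1\qquad\text{and}\qquad \sum_{k=0}^{|u|}Y(u_k)^{-d}\le C\,Y(u)\qquad\text{for all } u\in\T.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:main}]
Choose $d$ as in Theorem \ref{t:key} with $\beta:=b-d>1$. Given a ray $\xi$, let $A_n:=\sum_{k\le n}Y(\xi_k)^{-d}$. By \eqref{key}, $Y(\xi_n)\ge A_n/C$, so for $n\ge1$,
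$$
Y(\xi_n)^{-b}=\frac{A_n-A_{n-1}}{Y(\xi_n)^{\beta}}\le C^\beta\int_{A_{n-1}}^{A_n}\frac{\dd s}{s^{\beta}}.
$$
As $A_0=K^{-d}$, we obtain $\sum_nY(\xi_n)^{-b}\le 1+C^\beta\int_{K^{-d}}^\infty s^{-\beta}\dd s$, a finite bound which does not depend on $\xi$. Finally, $(1+|V|)^{-b}\le K^bY^{-b}$ and $e^{-V}\le e^Kb^bY^{-b}$.
\end{proof}

\begin{remark}
If $\xi_n$ is the $j$-th vertex of a ray with $Y\le L$, then \eqref{key} gives $jL^{-d}\le CL$. Under {\rm (H2)}, the rays therefore spend $O(L^3)$ steps below level $L$, uniformly. We do not recover the finer bounds of \cite[Theorem 1.5]{AHS} on the time spent in unit intervals.
\end{remark}

The tools behind this proof are classical, and only their combination is our contribution. The supermartingale below is the additive martingale \cite{B77}, weighted by a function of the position as in \cite{BK04}, and by a multiplicative functional in the manner of Donsker and Varadhan \cite{DV}. Under (H1), we turn a bounded potential into an exponential bound, an idea due to Khas'minskii \cite{Kh}. Under (H2), we use the function $\sqrt x$ familiar from Hardy's inequality, with a Taylor expansion as in Lamperti \cite{La}. The comparison with an integral above is the Abel--Dini argument.

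\medskip

Section \ref{s:mart} contains the supermartingale. Section \ref{s:key} proves Theorem \ref{t:key}, which completes the proof of Theorem \ref{t:main}. Section \ref{s:marks} deals with the marks. From now on we abbreviate $t^*$ to $t$.

\section{A supermartingale}\label{s:mart}

Since $\varphi(t)=0$, the measure $e^{-tx}\mu(\dd x)$ is a probability. Let $(S_n)_{n\ge0}$ be a random walk with this step law and $S_0=0$. For a Borel function $g\ge0$, set
\begin{equation}\label{P}
Pg(x):=\e[g(x+S_1)]=\e\Big[\sum_{|u|=1}e^{-tV(u)}g(x+V(u))\Big].
\end{equation}

\begin{lemma}\label{l:mart}
Let $g,w:\r\to[0,\infty)$ be Borel functions with $Pg<\infty$ and $w\,Pg\le g$. For each $x\in\r$, the weights
$$
\Pi(u):=e^{-tV(u)}\,g(x+V(u))\prod_{k<|u|}w(x+V(u_k))
$$
satisfy $\sup_{u\in\T}\Pi(u)<\infty$ a.s.
\end{lemma}

\begin{proof}
Condition on the generations up to $n$, and let $|u|=n$. By \eqref{P}, the expected total weight of the children of $u$ is
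$$
e^{-tV(u)}\,(w\,Pg)(x+V(u))\prod_{k<n}w(x+V(u_k))\le\Pi(u).
$$
So $\sum_{|u|=n}\Pi(u)$ is a nonnegative supermartingale started at $g(x)$, and is a.s.\ bounded.
\end{proof}

\section{Proof of Theorem \ref{t:key}}\label{s:key}

We first find a test function.

\begin{lemma}\label{l:test}
Let $d$ be as in Theorem \ref{t:key}. There are constants $c>0$ and $x_0\ge1$, and a Borel function $g:\r\to[0,\infty)$ with $Pg<\infty$, such that
$$
g(x)\ge1\qquad\text{and}\qquad Pg(x)\le(1-cx^{-d})\,g(x)\qquad\text{for all }x\ge x_0.
$$
\end{lemma}

\begin{proof}
{\it Under {\rm (H1)}}, the strong law of large numbers gives $|S_n|\to\infty$. We start with the standard bound on the Green function of such a walk. Choose $m\ge1$ such that $p:=\p(|S_n|>1\ \forall n\ge m)>0$, and let $I$ be an interval of length $1$. The events
$$
\{S_k\in I,\ |S_{k+n}-S_k|>1\ \forall n\ge m\},\qquad k\ge0,
$$
have probabilities $p\,\p(S_k\in I)$. At most $m$ of them occur, since two whose indices differ by $m$ or more are disjoint. Hence $\sum_k\p(S_k\in I)\le m/p$. With $f(x):=x^{-d}{\bf 1}_{\{x\ge1\}}$, it follows that
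$$
g(x):=1+\sum_{k\ge0}\e[f(x+S_k)]\le 1+\frac mp\sum_{j\ge1}j^{-d}=:\frac1c .
$$
Then $Pg=g-f\le(1-cf)g$, and we take $x_0=1$.

\medskip

{\it Under {\rm (H2)}}, take $g(x):=\sqrt{|x|}$, and let $\rho(z):=\sqrt{|1+z|}-1-z/2$. The ratio $\rho(z)/z^2$ tends to $-1/8$ at $0$ and to $0$ at infinity, so it is bounded. By $\e[S_1]=0$ and dominated convergence,
$$
x^2\Big(\frac{Pg(x)}{g(x)}-1\Big)=\e\big[x^2\rho(S_1/x)\big]\longrightarrow-\frac{\sigma^2}8,\qquad x\to\infty .
$$
We take $c=\sigma^2/9$ and $x_0$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:key}]
Lemma \ref{l:mart} with $g=w=1$ shows that $\inf_{u\in\T}V(u)>-\infty$ a.s.

Now take $g$ from Lemma \ref{l:test} and $w(x):=\exp(cx^{-d}){\bf 1}_{\{x\ge x_0\}}$. Since $e^s(1-s)\le1$, we have $w\,Pg\le g$. Almost surely, the conclusion of Lemma \ref{l:mart} holds for all integers $x$ at once. We may thus use it with a random integer $x=K$ so large that $Y=K+V\ge x_0$ on $\T$. As $g(Y(u))\ge1$, this gives
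$$
\sup_{u\in\T}\Big(c\sum_{k<|u|}Y(u_k)^{-d}-tV(u)\Big)<\infty .
$$
This implies \eqref{key}, because $V\le Y$ and $Y\ge1$.
\end{proof}

\section{Proof of Theorem \ref{t:marks}}\label{s:marks}

\subsection{Proof of Part (i)}

We argue directly on the tail of $X$; see Biggins \cite{B98} for related criteria for the unmarked recursion. For $|u|=1$, let $X_u$ be the copy of $X$ defined from the subtree at $u$, so that $X\ge e^{-V(u)}X_u$. The property $X<\infty$ holds for finite trees and passes to these subtrees. Any such property has $\p^*$-probability $0$ or $1$ \cite[Chapter 5]{LP}. So it suffices to derive a contradiction from $\p(X<\infty)=1$.

Let $h(z):=\p(X>e^z)$, which then tends to $0$ as $z\to\infty$. Since $X\ge\eta_\varnothing$, the nondecreasing function $\psi:=-\log h$ is finite, and
$$
\theta:=\liminf_{z\to\infty}\psi(z)/z\in[0,\zeta].
$$
Fix an integer $a\ge1$. Among the first $a$ children of the root, keep those with $|V(u)|\le a$, and let $\mu_a$ be the mean measure of their positions. Given the first generation, the events $\{X_u>e^{z+V(u)}\}$ for the kept children are independent. Each has probability $h(z+V(u))\le h(z-a)$ and implies $X>e^z$. Considering the event that exactly one of them occurs, we get
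$$
h(z)\ge(1-h(z-a))^a\int h(z+y)\,\mu_a(\dd y).
$$
For $\varepsilon>0$, there is therefore a $z_0$ such that $\int e^{\psi(z)-\psi(z+y)}\mu_a(\dd y)\le1+\varepsilon$ for all $z\ge z_0$. Average over $z\in[z_0,T]$ and apply Jensen's inequality:
$$
\int\exp\Big(-\frac1{T-z_0}\int_0^y\big(\psi(T+s)-\psi(z_0+s)\big)\,\dd s\Big)\mu_a(\dd y)\le1+\varepsilon .
$$
Let $T\to\infty$ along a sequence on which $\psi(T+a)/T\to\theta$. By monotonicity and the definition of $\theta$, we then have $\psi(T+s)/T\to\theta$ uniformly in $|s|\le a$. Fatou's lemma gives $\int e^{-\theta y}\mu_a(\dd y)\le1+\varepsilon$. Letting $\varepsilon\to0$ and then $a\to\infty$ yields $\varphi(\theta)\le0$. This is impossible, since $\theta\le\zeta<t$ and $\varphi>0$ on $[0,t)$. \qed

\subsection{Proof of Part (ii)}

Fix $r\in(t,\zeta)$, so that $\e[\eta^r]<\infty$. Let $F(x):=(1+|x|)^{-4}$ and $B(u):=\sum_{k\le|u|}F(V(u_k))$. The mark $\eta_u$ is independent of the positions along the ancestral line of $u$. Iterating \eqref{P}, we find for every integer $a\ge1$ that
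\begin{align*}
\e\Big[\sum_{u\in\T}e^{-tV(u)}F(V(u))\,\eta_u^r\,{\bf 1}_{\{B(u)\le a\}}\Big]
&=\e[\eta^r]\;\e\Big[\sum_{n\ge0}F(S_n){\bf 1}_{\{F(S_0)+\cdots+F(S_n)\le a\}}\Big]\\
&\le a\,\e[\eta^r].
\end{align*}
By Theorem \ref{t:main}, $\sup_uB(u)\le\Xi_4<\infty$ a.s. So the sum on the left is a.s.\ finite even without the indicator, and in particular its terms are bounded. Since $V$ is bounded below and $r>t$, there are a.s.\ finite $C_1,C_2$ such that, for all $u\in\T$,
$$
e^{-V(u)}\eta_u\le C_1\,e^{-(1-t/r)V(u)}F(V(u))^{-1/r}\le C_2\,F(V(u)).
$$
Thus $X\le C_2\,\Xi_4<\infty$ a.s. \qed

\end{document}
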